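\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bz}{\mathbb{Z}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Common fundamental domains for lattices]{Common fundamental domains for lattices in locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two lattices of equal co-volume in an arbitrary locally compact group, one acting on the left and the other on the right, have a common Borel fundamental domain, with no exceptional null set. This was known, up to null sets, for uniform lattices in groups of polynomial growth. For uniform lattices in any Lie group or any amenable group, we show that the domain can be taken bounded if a null set is allowed. An example in the automorphism group of a tree shows that a Borel domain cannot always be both bounded and exact.
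\end{abstract}
\maketitle \tableofcontents

\section{Introduction}

Han and Wang \cite{HW} showed that equality of co-volumes is enough for two lattices in $\br^n$ to share a measurable fundamental domain. Dutkay, Han, Jorgensen and Picioroaga \cite[Theorem 1.9]{DHJP} extended this to two uniform lattices in a locally compact group of polynomial growth, acting on opposite sides. Their proof averages over large balls, and this is where growth and uniformity are used. Theorem \ref{thA} removes both hypotheses, and also the exceptional null set. It contains the classical theorem on common coset representatives for two subgroups of the same finite index, see \cite{Ore}. The analogous question for a compact subgroup is studied by Ando and Thom \cite{AT}.

The domains of \cite{HW,DHJP} may be unbounded. In $\br^n$, a bounded common fundamental domain was found only recently, by Grepstad and Kolountzakis \cite{GK}; see also \cite{Spy}. For unequal co-volumes, Grepstad, Kolountzakis and Spyridakis \cite{GKS} found a bounded set that tiles $\br^n$ with one lattice and packs with the other. Theorem \ref{thB} extends the first result to all Lie groups and all amenable groups, and the second to all locally compact groups.

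\begin{definition}
Let $G$ be a locally compact group with Haar measure $m$, and let $\Gamma,\Lambda$ be lattices in $G$; thus $G$ is unimodular. We let $\Gamma$ act on the left and $\Lambda$ on the right, and we write
$$\rho:=\cov(\Gamma)/\cov(\Lambda)$$
for the ratio of the co-volumes. A {\it transversal} for $\Gamma$ is a set that meets every coset $\Gamma g$ exactly once. For $\Lambda$ we use the cosets $g\Lambda$. A {\it fundamental domain} is a set that differs from a Borel transversal by a null set. A set is {\it bounded} if its closure is compact.
\end{definition}

\begin{definition}[\cite{DHJP}]
Let $\rho=k+\epsilon$, where $k\geq1$ is an integer and $0\leq\epsilon<1$. A {\it common tiling system} is a partition of a fundamental domain for $\Gamma$ into $k$ fundamental domains for $\Lambda$ and one set of measure $\epsilon\cov(\Lambda)$ whose $\Lambda$-translates are disjoint a.e.
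\end{definition}

For $\rho=1$ this is a common fundamental domain.\medskip

{\bf Main Problem.} Decide which pairs of lattices have a common tiling system, and which have a bounded one.\medskip

The first question has a complete answer.

\begin{theorem}\label{thA}
Let $\Gamma$ and $\Lambda$ be lattices in a locally compact group $G$. There is a Borel transversal for $\Gamma$ that meets every coset $g\Lambda$ in $\lfloor\rho\rfloor$ or $\lceil\rho\rceil$ points. In particular, there is a common tiling system whenever $\rho\geq1$, and there is a common Borel transversal if and only if $\cov(\Gamma)=\cov(\Lambda)$.
\end{theorem}

For the second question the lattices must be uniform. A measure-preserving action on a probability space has {\it spectral gap} if the space $L^2_0$ of functions with mean zero has no almost invariant vectors. A group is {\it almost connected} if its quotient by the identity component is compact.

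\begin{theorem}\label{thB}
Let $\Gamma$ and $\Lambda$ be uniform lattices in a locally compact group $G$. Assume one of the following:
\begin{enumerate}
\item[(i)] $\rho$ is not an integer;
\item[(ii)] $G$ has an open normal subgroup that is amenable, or is almost connected, or has Kazhdan's property {\rm(T)};
\item[(iii)] the action of $\Gamma$ on $G/\Lambda$ has spectral gap.
\end{enumerate}
Then there is a bounded Borel transversal for $\Gamma$ that meets almost every coset $g\Lambda$ in $\lfloor\rho\rfloor$ or $\lceil\rho\rceil$ points. In particular, there is a bounded common tiling system if $\rho\geq1$.
\end{theorem}

\begin{corollary}
Two uniform lattices in a Lie group, or in an amenable locally compact group, have a bounded common fundamental domain if and only if they have the same co-volume.
\end{corollary}

Groups of polynomial growth are amenable, so the tiling systems in \cite[Theorem 1.9]{DHJP} can always be chosen bounded. One might hope to combine Theorems \ref{thA} and \ref{thB} into a bounded Borel set with no exceptional cosets. This is false in general.

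\begin{theorem}\label{thC}
The automorphism group $G$ of the $4$-regular tree contains a uniform lattice $\Gamma$ which acts on $G/\Gamma$ with spectral gap, and for which no bounded Borel set is both a left and a right transversal.
\end{theorem}

One case remains open. We do not know whether the conclusion of Theorem \ref{thB} holds for integer $\rho$ in every locally compact group. Proposition \ref{cancel} reduces this to solving a linear equation in integer-valued functions. A real-valued solution always exists, but Kun's example \cite{Kun} shows that, for general actions, real solutions cannot be rounded.

Section 2 contains results on group actions. In Section 3 we apply them to lattices. The starting point there is a convolution that tiles by both lattices (Lemma \ref{tile}).

\section{General results}

\subsection{Borel transversals}
The next theorem is a Borel counterpart of the criterion in \cite[Theorem 1.6]{DHJP}. We use three facts about a countable Borel equivalence relation $E$ and a Borel set $A$ that meets all its classes.
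\begin{itemize}
\item An invariant measure for $E|A$ extends to an invariant measure for $E$ \cite[\S3]{DJK}.
\item If $E|A$ has no invariant probability measure, it is compressible (Nadkarni's theorem \cite{Nad}; see \cite[Theorem 4.3.1]{BK}).
\item If $E|A$ is compressible, there is a Borel bijection from $A$ onto the whole space with graph in $E$ \cite[\S2]{DJK}.
\end{itemize}

\begin{theorem}\label{borel}
Consider commuting Borel actions of countable groups $\Gamma$ and $\Lambda$ on a standard Borel space $M$. Let $X,Y$ be Borel sets such that $(\gamma X)_{\gamma\in\Gamma}$ and $(Y\lambda)_{\lambda\in\Lambda}$ are partitions of $M$. Let $\rho>0$, and suppose that $\nu(X)=\rho\,\nu(Y)$ for every Borel measure $\nu$ invariant under both groups. Then some Borel set meets every $\Gamma$-orbit once and every $\Lambda$-orbit in $\lfloor\rho\rfloor$ or $\lceil\rho\rceil$ points.
\end{theorem}

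\begin{proof}
Put $k=\lfloor\rho\rfloor$ and $l=\lceil\rho\rceil$. Let $E$ be the orbit relation of $\Gamma\times\Lambda\times\bz/(l+1)$ on $M\times\{0,\dots,l\}$. Its invariant measures are the products of invariant measures on $M$ with counting measure. Put $X_0=X\times\{0\}$ and $Y_j=Y\times\{1,\dots,j\}$.

It is enough to find a Borel injection $h:X_0\to Y_l$, with graph in $E$, whose image contains $Y_k$. Indeed, if $h(x,0)=(y,j)$, let $\gamma_x$ be the first element of $\Gamma$, in a fixed enumeration, with $\gamma_xx\in y\Lambda$. Then $\{\gamma_xx: x\in X\}$ is the required set.

Two Borel sets can be matched greedily: run through the elements of the group, and use each one to match all pairs that are still free. At the end, no class contains unmatched points of both sets. Match $X_0$ with $Y_k$ in this way, leaving $X'\subset X_0$ and $Y'\subset Y_k$ unmatched. Then match $X'$ with $Y_l\setminus Y_k$, leaving $X''\subset X'$ unmatched. Let $N_1,N_2$ be the saturations of $Y',X''$. We have defined $h$ outside $N=N_1\cup N_2$.

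Let $\nu$ be an invariant measure with $\nu(X_0)<\infty$, or equivalently $\nu(Y_1)<\infty$. If $\nu$ is carried by $N_1$, then $\nu(Y')=(k-\rho)\nu(Y_1)\leq0$. If it is carried by $N_2$, then $\nu(X'')=(\rho-l)\nu(Y_1)\leq0$. In both cases $\nu=0$. So the restrictions of $E$ to $X_0\cap N$ and $Y_l\cap N$ have no invariant probability measure. Both sets are therefore in Borel bijection with $N$, within $E$. This defines $h$ on $X_0\cap N$, with image $Y_l\cap N$.
\end{proof}

\subsection{Flows and equidecompositions}
In the rest of this section a countable group $\Gamma$ acts on a standard probability space $(\Omega,\mu)$, preserving $\mu$. Functions are bounded and Borel, null sets are ignored, and $(\gamma u)(z)=u(\gamma^{-1}z)$.

\begin{definition}
Let $D$ be a subgroup of $\br$. A {\it $D$-coboundary} is a finite sum $\sum_\gamma(w_\gamma-\gamma w_\gamma)$ with $D$-valued functions $w_\gamma$.

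For $u,v\geq0$ we write $u\approx v$ if there are finitely many functions $u_\gamma\geq0$ with
$$u=\sum_\gamma u_\gamma,\qquad v=\sum_\gamma\gamma u_\gamma .$$
We write $u\sim v$ if the $u_\gamma$ can be chosen integer-valued. We write $u\lessapprox v$ if $u\approx v'$ for some $v'\leq v$, and $u\prec v$ if $u\sim v'$ for some $v'\leq v$.
\end{definition}

These relations are transitive and compatible with sums, and the first two are symmetric. For integer-valued $u\geq0$ put $\Omega_u=\{(z,i):1\leq i\leq u(z)\}$, with the product of $\mu$ and counting measure. Then $u\prec v$ means that there is a Borel injection $\Omega_u\to\Omega_v$ that moves first coordinates by finitely many elements of $\Gamma$. The relation $u\sim v$ means that there is such a bijection.

For a finite symmetric set $S\subset\Gamma$, let $\cG_S$ be the graph that joins $z$ to $sz\neq z$, for $s\in S$. Sets of edges carry the usual measure. A {\it flow} on a graph is an antisymmetric function $w$ on ordered edges, and $\dv w(x)=\sum_y w(x,y)$. The $D$-coboundaries are exactly the divergences of bounded $D$-valued flows on the graphs $\cG_S$.

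We first recall the method of short augmenting paths of Elek and Lippner \cite{EL} and Lyons and Nazarov \cite{LN}. Consider a measure-preserving Borel graph of bounded degree on a finite measure space. Fix bounded integer-valued functions $u$ on the vertices and $c\geq0$ on the ordered edges. An integer flow $w\leq c$ is {\it admissible} if $\dv w$ lies between $0$ and $u$ at each vertex. Its {\it defect} is $r=u-\dv w$. An {\it augmenting path} is a simple path from $\{r>0\}$ to $\{r<0\}$ along which $w<c$.

\begin{lemma}\label{aug}
There are admissible Borel flows $0=w_0,w_1,\dots$, with defects $r_j$, such that $w_j$ has no augmenting path of length at most $j$, and
$$\|w_{j+1}-w_j\|_1\leq(j+1)\|r_j^+\|_1 .$$
The flows do not depend on the measure.
\end{lemma}

\begin{proof}
Start from $w_j$. Split the paths of length at most $j+1$ into finitely many Borel families of disjoint paths. Run through the families cyclically, each time adding one unit of flow along those paths of the family that are augmenting. The flow stays admissible, and $|r|$ drops by one at both ends of each path used. So the flow on each edge changes only finitely often. Let $w_{j+1}$ be the limit. The estimate follows by charging each path used to its first vertex.
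\end{proof}

Part (a) of the next lemma is essentially the argument of \cite{LN}.

\begin{lemma}\label{compare}
Let $u,v\geq0$ be integer-valued.
\begin{enumerate}
\item[(a)] If $u\lessapprox\theta v$ for some $\theta<1$, then $u\prec v$.
\item[(b)] If $u\approx\rho$ for a constant $\rho\notin\bz$, then $u\sim u'$ for some $u'$ with $\lfloor\rho\rfloor\leq u'\leq\lceil\rho\rceil$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume $\theta>0$. Write $u=\sum_{\gamma\in S}u_\gamma$ with $\sum_{\gamma\in S}\gamma u_\gamma\leq\theta v$. Join $(z,i)\in\Omega_u$ to all points $(\gamma z,i')\in\Omega_v$ with $\gamma\in S$. Denote the measure on this bipartite graph by $\nu$. If $A\subset\Omega_u$ has projection $A'\subset\Omega$ and set of neighbors $N(A)$, then
$$\nu(A)\leq\int_{A'}u\leq\int_{SA'}\sum_\gamma\gamma u_\gamma\leq\theta\,\nu(N(A)).$$

Apply Lemma \ref{aug} to the function equal to $1$ on $\Omega_u$ and $-1$ on $\Omega_v$, with capacity $1$ from $\Omega_u$ to $\Omega_v$ and $0$ backwards. The admissible flows are the matchings. Suppose a matching has no augmenting path of length at most $2j+1$. Let $A_0$ be the unmatched part of $\Omega_u$, and let $A_{i+1}$ be the set of partners of $N(A_i)$. For $i\leq j$ all of $N(A_i)$ is matched, so $\nu(A_i)\leq\theta\nu(A_{i+1})$. Hence $\|r_j^+\|_1$ decays exponentially, and the $w_j$ converge in $L^1$ to a matching that covers $\Omega_u$.

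(b) Put $k=\lfloor\rho\rfloor$ and $l=\lceil\rho\rceil$. By (a), $k\prec u\prec l$. Let $\phi:\Omega_k\to\Omega_u$ and $\psi:\Omega_u\to\Omega_l$ be the corresponding injections, and note that $\Omega_k\subset\Omega_l$. Let $C$ be the smallest subset of $\Omega_k$ that contains $\Omega_k\setminus\psi(\Omega_u)$ and satisfies $\psi\phi(C)\cap\Omega_k\subset C$. As in the Schr\"oder--Bernstein theorem, the map equal to $\phi^{-1}$ on $\phi(C)$ and to $\psi$ elsewhere is an injection $\Omega_u\to\Omega_l$ whose image contains $\Omega_k$.
\end{proof}

The next proposition allows us to work with functions of arbitrary sign. Marks and Unger \cite{MU} passed from integer flows to equidecompositions for actions of $\bz^d$. Our proof needs no amenability. It follows the pattern of cancellation arguments for refinement monoids, as in \cite{AP}.

\begin{proposition}\label{cancel}
Let $u\geq0$ be integer-valued and let $k\geq1$ be an integer. If $u\approx k$ and $u-k$ is a $\bz$-coboundary, then $u\sim k$.
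\end{proposition}

\begin{proof}
Let $S$ contain the group elements that occur in the hypotheses, and measure distances in $\cG_S$. On a finite component, $u$ and $k$ have the same sum. So $u\sim k$ on the union of the components with fewer than six points, and we may assume that there are no such components.

Call a set {\it sparse} if its points are at mutual distance greater than $10$. The indicator $h$ of a sparse set satisfies $h\lessapprox1/6$: spread each unit of mass over a ball of radius $5$. Let $e$ be the indicator of a maximal sparse Borel set. By maximality, $1\lessapprox Ce$ for some constant $C$. Since $u\approx k$, every point is within distance $1$ of $\{u\geq1\}$. Hence $e\prec u$.

We claim that, if $a\geq u$ and $b\geq k$ are integer-valued and $h$ is the indicator of a sparse set, then
\begin{equation}\label{eqcancel}
a+h\sim b+h\quad\text{implies}\quad a\sim b.
\end{equation}
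Write $a\sim a_1+e$ and $b=b_1+e$, and put $y=h+e$. Then $b_1+y\sim a_1+y$. In a bijection that realizes this, separate the part that sends $\Omega_{b_1}$ into $\Omega_{a_1}$. We obtain
$$b_1=d+b_2,\qquad a_1\sim d+a_2,\qquad b_2\prec y,\qquad b_2+y\sim a_2+y.$$
Put $f=d+e$, so that $b=f+b_2$ and $a\sim f+a_2$. We have
$$y\lessapprox\tfrac13\leq\tfrac13b\lessapprox\tfrac13f+\tfrac13y .$$
Iteration gives $y\lessapprox\frac12f+3^{-n}y$ for all $n$. Also $y\leq2\lessapprox2Cf$. Taking $n$ large, we get $y\lessapprox\frac34f$. By Lemma \ref{compare}(a), $f\sim f_1+y$ for some $f_1$. Therefore
$$a\sim f_1+y+a_2\sim f_1+y+b_2\sim b,$$
which proves \eqref{eqcancel}.

Now write $u-k=\sum_\gamma(w_\gamma-\gamma w_\gamma)$. Adding constants, we may assume $w_\gamma\geq0$. Then $u+c\sim k+c$, where $c=\sum_\gamma w_\gamma$. Since $\cG_S$ has bounded degree, $c$ is a finite sum of indicators of sparse Borel sets. Cancel them one at a time by \eqref{eqcancel}.
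\end{proof}

\subsection{Actions of amenable groups}
If $\Gamma$ is amenable, the graphs $\cG_S$ are hyperfinite, by the Ornstein--Weiss theorem. The following extreme point argument is known; compare \cite{BKS}.

\begin{lemma}\label{half}
Let $\Gamma$ be amenable and let $u$ be an integer-valued $\br$-coboundary. Then $u=\dv w$ for a bounded $\frac12\bz$-valued flow $w$ on some $\cG_S$. In particular, $2u$ is a $\bz$-coboundary. Moreover, one can choose $w$ so that the edges where $w\notin\bz$ form disjoint bi-infinite lines, and no non-null Borel family of these lines has a Borel orientation.
\end{lemma}

\begin{proof}
Let $u=\dv w'$. The flows $w$ with $\dv w=u$ and $\lfloor w'\rfloor\leq w\leq\lceil w'\rceil$ form a weak$^*$ compact convex set. Let $w$ be an extreme point, and let $L$ be the graph of edges where $w\notin\bz$. No vertex has degree one in $L$. Also, $L$ has no cycles; otherwise we could add and subtract small flows around a non-null family of disjoint cycles. A hyperfinite forest has average degree at most two on its set of vertices, being an increasing union of forests with finite components. So $L$ consists of disjoint lines.

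Along each line, $w$ is constant modulo $1$. Let $\eta$ be its distance to $\bz$. If a non-null family of lines had a Borel orientation, we could add and subtract the flow of size $\eta$ along them, contrary to extremality. A line with $\eta\neq\frac12$ has a distinguished direction, in which the fractional part of $w$ is less than $\frac12$. Hence $\eta=\frac12$ a.e.
\end{proof}

We use a theorem of Bowen, Kun and Sabok \cite[Theorem 1.1]{BKS}: {\it a hyperfinite one-ended bipartite measure-preserving graph has a measurable perfect matching, provided that it has a measurable fractional perfect matching that is positive on every edge.}

\begin{proposition}\label{ends}
Let $\Gamma$ be amenable and generated by a finite symmetric set $S\ni1$. Suppose that, for a.e. $z$, either the component of $z$ in $\cG_S$ is one-ended, or the stabilizer $\Gamma_z$ is a subgroup of finite index in the kernel of some homomorphism $\chi:\Gamma\to\bz$. If $u\geq0$ is integer-valued and $u\approx q$ for an integer $q\geq1$, then $u-q$ is a $\bz$-coboundary.
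\end{proposition}

\begin{proof}
We treat the one-ended components and the others separately.

Suppose first that all components are one-ended. Write $u=\sum u_\gamma$ and $q=\sum\gamma u_\gamma$. These equations also hold for $u'_\gamma=|S|^{-1}\sum_{s\in S}u_{s^{-1}\gamma}$. Give the pair $(z,i)\in\Omega_u$, $(z',j)\in\Omega_q$ the weight
$$\frac1{q\,u(z)}\sum_{\gamma:\,\gamma z=z'}u'_\gamma(z).$$
The pairs of positive weight form a bipartite graph, on which the weights are a fractional perfect matching. For $s\in S$, any two vertices $(z',j)$ and $(sz',j')$ of $\Omega_q$ have a common neighbor. So the components of this graph are quasi-isometric to those of $\cG_S$. The graph is thus one-ended and hyperfinite, and the quoted theorem gives $u\sim q$.

Suppose next that a homomorphism $\chi$ exists for a.e. $z$. There are countably many homomorphisms, and the condition on $\chi$ depends only on the orbit. So we can choose $\chi$ as an invariant Borel function of $z$. The height $\gamma z\mapsto\chi(\gamma)$ is defined on each orbit up to an additive constant. It is finite-to-one and changes by bounded amounts along edges.

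Apply Lemma \ref{half} to $u-q$. At each end of a line, the height tends to $+\infty$ or to $-\infty$. If the two limits agree, the line has a finite nonempty set of points of extreme height. Since $\mu$ is finite and invariant, such lines form a null set. The other lines are oriented by the height, so they too form a null set. Hence $w$ is integer-valued.
\end{proof}

\subsection{Actions with spectral gap}
For $D=\bz$, the next result is a version for flows of a theorem of Grabowski, M\'ath\'e and Pikhurko \cite{GMP}. We will need dense subgroups $D$ for general Lie groups.

\begin{proposition}\label{gap}
{\rm(a)} Suppose the action has spectral gap. Then every integer-valued function of mean zero is a $\bz$-coboundary. If $\mu$ is non-atomic and $D$ is any subgroup of $\br$, then every $D$-valued function of mean zero is a $D$-coboundary.

{\rm(b)} Suppose $\Gamma$ has property {\rm(T)}. Then an integer-valued function is a $\bz$-coboundary if it has mean zero for every invariant Borel probability measure.
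\end{proposition}

\begin{proof}
By spectral gap, there are $S$ and $\kappa>0$ such that the edges of $\cG_S$ leaving a set $A$ have measure at least $\kappa\mu(A)$ whenever $\mu(A)\leq\frac12$. Put $d=|S|$.

{\it Integer values.} Let $u$ have mean zero, with $|u|\leq N$ and $\mu(u\neq0)\leq\epsilon$. Apply Lemma \ref{aug} with the constant capacity $c=\lceil2N/\kappa\rceil$. Suppose $w$ is admissible and has no augmenting path of length at most $2j$. Let $A_i$ be the set of points reached from $\{r>0\}$ in at most $i$ steps along which $w<c$. Define $B_i$ in the same way, going backwards from $\{r<0\}$. Then $A_j\cap B_j=\emptyset$, and by symmetry we may assume $\mu(A_j)\leq\frac12$.

An edge leaving $A_i$ carries the flow $c$ unless it ends in $A_{i+1}$, and it carries at least $-c$ in any case. Thus, for $i<j$,
$$N\mu(A_i)\geq\int_{A_i}\dv w\geq c\kappa\,\mu(A_i)-2cd\,\mu(A_{i+1}\setminus A_i).$$
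It follows that $\mu(A_i)\leq\theta\mu(A_{i+1})$, where $\theta=(1+\kappa/4d)^{-1}$. Since $r$ has mean zero,
$$\|r^+\|_1=\|r^-\|_1\leq N\min(\epsilon,\theta^j)\leq N\sqrt\epsilon\,\theta^{j/2}.$$
So the differences $w_{j+1}-w_j$ are summable in $L^1$, and the flows $w_j$ stabilize a.e. Their limit $w$ is an integer flow with
\begin{equation}\label{eqflow}
\dv w=u,\qquad|w|\leq CN,\qquad\|w\|_1\leq CN\sqrt\epsilon,
\end{equation}
where $C$ depends only on $\kappa$ and $d$.

In case (b), the same $S$ and $\kappa$ work for all ergodic invariant measures, and the flows $w_j$ do not depend on the measure. So (b) follows by ergodic decomposition.

{\it Values in $D$.} The cyclic case follows by scaling, so let $D$ be dense. Let $u_0$ be $D$-valued of mean zero, with $|u_0|\leq\eta$. Put $\eta_n=2^{-n}\eta$, and fix sets $\Omega=Z_0\supset Z_1\supset\cdots$ with $\mu(Z_n)=2^{-n}$. We construct $D$-valued functions $u_n$ of mean zero, supported in $Z_n$, with $|u_n|\leq\eta_n$.

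Given $u_n$, take a flow as in \eqref{eqflow} with divergence $\one_{Z_n\setminus Z_{n+1}}-\one_{Z_{n+1}}$. Split it into unit arrows. At each vertex, pair incoming with outgoing arrows in a Borel way, leaving at most one arrow unpaired. The arrows have finite total measure. So the trail that starts with the unpaired arrow at $z\in Z_n\setminus Z_{n+1}$ is a.e. finite. Distinct trails use distinct arrows and end at distinct points of $Z_{n+1}$. Send the amount $u_n(z)$ along the trail of $z$. This defines a $D$-valued flow $w'$ with $|w'|\leq C\eta_n$. The function $u'=u_n-\dv w'$ is supported in $Z_{n+1}$, and $|u'|\leq2\eta_n$.

Choose $\delta\in D$ with $\eta_n/4\leq\delta\leq\eta_n/2$. Since $\mu$ is non-atomic, we can round $u'/\delta$ up or down at each point so as to get an integer-valued function $v$ of mean zero. Then $|v|\leq8$, and $v$ is supported in $Z_{n+1}$. Write $v=\dv w''$ as in \eqref{eqflow}, and put $u_{n+1}=u'-\delta v$.

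The $D$-valued flow $w'+\delta w''$ has divergence $u_n-u_{n+1}$. It is bounded by $O(2^{-n})$, and by \eqref{eqflow} its support has measure $O(2^{-n/2})$. The sum of these flows over $n$ is bounded and has divergence $u_0$. By the Borel--Cantelli lemma it is a finite sum at a.e. edge, so it is $D$-valued.
\end{proof}

\section{Lattices}

We first reduce Theorems \ref{thA} and \ref{thB} to second countable groups. The spaces $\Gamma\backslash G$ and $G/\Lambda$ have finite invariant measures, so an open $\sigma$-compact subgroup has countably many orbits on them. Hence there is an open $\sigma$-compact subgroup $H$ with $\Gamma H=G=H\Lambda$, and it can be chosen to contain any given $\sigma$-compact set. It is enough to treat $\Gamma\cap H$ and $\Lambda\cap H$ in $H$.

By the Kakutani--Kodaira theorem, $H$ has a compact normal subgroup $K$, meeting both lattices trivially, such that $H/K$ is second countable. The preimage of a solution in $H/K$ is a solution in $H$. These steps preserve $\rho$ and uniformity. They also preserve (ii) and (iii) of Theorem \ref{thB} if $H$ is large enough, since almost connected groups and groups with property (T) are $\sigma$-compact, and spectral gap is witnessed by a finite set.

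From now on all groups are second countable, and $X,Y$ denote Borel transversals for $\Gamma,\Lambda$.

\subsection{Arbitrary lattices}
In $\br^n$, convolution is a standard way to produce functions that tile with several lattices; see \cite{KP}. For two lattices on opposite sides it works in any group. The relevance of tiling functions to our problem was observed in \cite[Corollary 2.5]{DHJP}.

\begin{lemma}\label{tile}
The function $f(g)=m(Y)^{-1}\int_Y\one_X(gy^{-1})\,dm(y)$ satisfies
$$\sum_{\gamma\in\Gamma}f(\gamma g)=1,\qquad\sum_{\lambda\in\Lambda}f(g\lambda)=\rho\qquad\text{for every }g\in G.$$
Consequently, $\nu(X)=\rho\,\nu(Y)$ for every Borel measure $\nu$ on $G$ that is invariant under $\Gamma$ on the left and $\Lambda$ on the right.
\end{lemma}

\begin{proof}
The first identity holds because $X$ is a transversal. Since the sets $Y\lambda^{-1}$ partition $G$ and $G$ is unimodular,
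$$\sum_\lambda\int_Y\one_X(g\lambda y^{-1})\,dm(y)=\int_G\one_X(gh^{-1})\,dm(h)=m(X).$$
This gives the second identity. Splitting $\int f\,d\nu$ over the sets $\gamma X$ gives $\nu(X)$, and splitting it over the sets $Y\lambda$ gives $\rho\,\nu(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
Lemma \ref{tile} and Theorem \ref{borel} give the required transversal $F$. Let $\rho=k+\epsilon\geq1$. Number the points of $F$ in each coset $g\Lambda$ using a Borel linear order. For $i\leq k$, the $i$-th points form a transversal for $\Lambda$. The remaining points form a set with disjoint $\Lambda$-translates, of measure $m(F)-k\cov(\Lambda)=\epsilon\cov(\Lambda)$. Finally, a common transversal has measure $\cov(\Gamma)$ and also $\cov(\Lambda)$, so it can exist only if $\rho=1$.
\end{proof}

\subsection{Uniform lattices}
From now on the lattices are uniform, and $X,Y$ are bounded. We apply Section 2 to the action of $\Gamma$ on $\Omega=G/\Lambda$.

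For a subgroup $D$ of $\br$, let $\cF_D(G)$ be the group of bounded Borel $D$-valued functions with bounded support, modulo null sets. An element $\delta=(\gamma,\lambda)$ of $\Gamma\times\Lambda$ acts by $(\delta h)(g)=h(\gamma^{-1}g\lambda)$. We write $h\equiv_Dh'$ if $h-h'$ is a finite sum of terms $h_i-\delta_ih_i$ with $h_i\in\cF_D(G)$. We will often use the following fact.
\begin{itemize}
\item[$(*)$] If $h\in\cF_D(G)$ has sum zero over a.e. orbit of a subgroup $\Delta$ of $\Gamma$ or of $\Lambda$, then $h$ is a finite sum of terms $h_i-\delta_ih_i$ with $h_i\in\cF_D(G)$ and $\delta_i\in\Delta$.
\end{itemize}
To see this, choose in a Borel way one point of the support from each orbit that meets it, and move all the values of $h$ to these points. Only finitely many elements of $\Delta$ are needed.

Put $Ph(g\Lambda)=\sum_\lambda h(g\lambda)$. The map $P$ sends $\cF_D(G)$ onto the bounded $D$-valued functions on $\Omega$, and $P(\delta h)=\gamma Ph$. By $(*)$,
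\begin{equation}\label{eqP}
h\equiv_D0\quad\text{if and only if}\quad Ph\text{ is a $D$-coboundary}.
\end{equation}
Let $\sigma=P\one_X$. This function counts the points of $X$ in each coset $g\Lambda$.

\begin{lemma}\label{sigma}
We have $\sigma\approx\rho$, and the defining identities hold everywhere. If $\sigma\sim v$, then there is a bounded Borel transversal $F$ for $\Gamma$ with $P\one_F=v$ a.e.
\end{lemma}

\begin{proof}
The function $f$ of Lemma \ref{tile} has bounded support. So only finitely many of the functions $u_\gamma=P(\one_X\cdot\gamma^{-1}f)$ are nonzero. We have $\sum u_\gamma=\sigma$ and $\sum\gamma u_\gamma=Pf=\rho$.

Now let $\sigma=\sum u_\gamma$ and $v=\sum\gamma u_\gamma$, with integer-valued $u_\gamma\geq0$. Partition $X$ into finitely many Borel sets $X_\gamma$ with $P\one_{X_\gamma}=u_\gamma$ a.e., and take $F=\bigcup\gamma X_\gamma$.
\end{proof}

\begin{definition}
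The group $G$ is {\it balanced} if $p\one_X\equiv_\bz q\one_Y$ for all uniform lattices $\Gamma,\Lambda$ in $G$ and all positive integers $p,q$ with $p\cov(\Gamma)=q\cov(\Lambda)$.
\end{definition}

By $(*)$, the condition does not depend on the choice of $X$ and $Y$. By \eqref{eqP}, it says that $p\sigma-q$ is a $\bz$-coboundary.

\begin{lemma}\label{perm}
The group $G$ is balanced in each of the following cases:
\begin{enumerate}
\item[(a)] $G$ is a directed union of balanced open subgroups;
\item[(b)] $G$ has a balanced open normal subgroup;
\item[(c)] $G$ has property {\rm(T)}.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) One of the subgroups, say $H$, contains $X\cup Y$. Then $X$ and $Y$ are transversals for the uniform lattices $\Gamma\cap H$ and $\Lambda\cap H$ in $H$, and the relation in $H$ is also a relation in $G$.

(b) Let $N$ be the subgroup. Then $\Gamma_N=\Gamma\cap N$ and $\Lambda_N=\Lambda\cap N$ are uniform lattices in $N$. Let $a,b$ be their co-volumes. For a coset $c=Ng$, let $x(c)$ and $y(c)$ be the $\equiv_\bz$-classes of the indicators of bounded transversals for $\Gamma_N$ and $\Lambda_N$ in $c$. By $(*)$ they are well defined and depend only on $\Gamma c\Lambda$. Apply the hypothesis to the lattices $\Gamma_N$ and $g\Lambda_Ng^{-1}$ in $N$, and translate by $g$. This shows that $p'x(c)=q'y(c)$ whenever $p'a=q'b$.

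There are finitely many sets $\Gamma c\Lambda$. Suppose that, as a subset of $G/N$, the set $\Gamma c\Lambda$ consists of $n_1$ orbits of $\Gamma$ and of $n_2$ orbits of $\Lambda$. The parts of $X$ and $Y$ in it have classes $n_1x(c)$ and $n_2y(c)$. Lemma \ref{tile}, for the restriction of $m$ to $\Gamma c\Lambda$, gives $n_1a=\rho n_2b$. As $p\rho=q$, we get $pn_1a=qn_2b$, and so $pn_1x(c)=qn_2y(c)$. Now sum over the sets $\Gamma c\Lambda$.

(c) The lattice $\Gamma$ has property (T). By Lemma \ref{sigma}, $p\sigma-q$ has mean zero for every invariant probability measure on $\Omega$. Apply Proposition \ref{gap}(b).
\end{proof}

\subsection{Amenable groups}
Let $Q$ be the set of elements of $G$ whose centralizer is open. It is a normal subgroup. For $\gamma\in\Gamma\setminus Q$ and $\lambda\in\Lambda$, the set $\{g:\gamma=g\lambda g^{-1}\}$ is empty or is a coset of a closed subgroup that is not open. So it is null. Therefore
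\begin{equation}\label{eqstab}
\Gamma_z\subset Q\qquad\text{for a.e. }z\in\Omega.
\end{equation}
We will also use the Gleason--Yamabe theorem in this form: an almost connected group has an open normal subgroup which is a connected Lie group modulo a compact normal subgroup.

\begin{lemma}\label{amconn}
Almost connected amenable groups are balanced.
\end{lemma}

\begin{proof}
By Lemma \ref{perm}(b) we may assume that $L=G/K$ is a connected Lie group, with $K$ compact. The lattice $\Gamma$ is finitely generated and amenable, and $p\sigma\approx q$. So it is enough to check the hypothesis of Proposition \ref{ends}.

Let $\bar\Gamma$ and $C$ be the images of $\Gamma$ and $\Gamma_z$ in $L$. Since $L$ is connected, \eqref{eqstab} shows that $C$ is central for a.e. $z$. Since $\Gamma\cap K$ is finite, the orbit of $z$ is quasi-isometric to the group $\bar\Gamma/C$. This group is amenable, so it is finite, one-ended or two-ended. If it is finite, take $\chi=0$. If it is one-ended, there is nothing to check.

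Suppose it is two-ended. It is a uniform lattice in $L/C$, so its ends are those of $L/C$. Left translations of a connected group fix each end. A two-ended group that fixes both of its ends maps onto $\bz$ with finite kernel. This gives $\chi$.
\end{proof}

\begin{proposition}\label{amen}
Amenable groups are balanced.
\end{proposition}

\begin{proof}
By Lemma \ref{perm}(a) we may assume that $G$ is compactly generated. Then $\Gamma$ is finitely generated. There are two cases.

Suppose first that $\Gamma/(\Gamma\cap Q)$ is not virtually cyclic (finite groups count as virtually cyclic). Then it has superlinear growth, and by \eqref{eqstab} so does a.e. orbit in $\Omega$. In a hyperfinite measure-preserving graph of bounded degree, a.e. component is one-ended or has at most linear growth \cite[\S2]{BKS}. So Proposition \ref{ends} applies.

Suppose now that $\Gamma/(\Gamma\cap Q)$ is virtually cyclic. Then $G/\overline Q$ is compact or contains $\bz$ as a uniform lattice, so it has polynomial growth. By Losert's theorem \cite{Los}, it is a Lie group modulo a compact normal subgroup. Hence $G$ has an open normal subgroup $N\supset\overline Q$ with $N/\overline Q$ almost connected.

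By van Dantzig's theorem, $N$ has an open almost connected subgroup $O$. The open subgroup $OQ$ contains $\overline Q$, so it has finite index in $N$. The intersection $N_0$ of its conjugates in $N$ is open and normal in $N$. We have $N_0=O_0Q$, where $O_0=O\cap N_0$ is almost connected.

Open subgroups of $O_0$ have finite index, so each element of $Q$ has finitely many $O_0$-conjugates. Thus $N_0$ is the directed union of the open subgroups $O_0Q_1$, where $Q_1$ is generated by a finite $O_0$-invariant subset of $Q$. The centralizer of $Q_1$ in $O_0$ is open and normal in $O_0Q_1$. It is also almost connected and amenable. By Lemmas \ref{amconn} and \ref{perm}, the groups $O_0Q_1$, $N_0$, $N$ and $G$ are balanced, in this order.
\end{proof}

\subsection{Lie groups}
A connected Lie group is an extension of a semisimple group by an amenable one. Two lattices of equal co-volume may have different co-volumes in each of the two parts, and the ratio may be irrational. For this reason we cannot treat the two parts separately.

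\begin{proposition}\label{ext}
Let $R$ be a closed normal amenable subgroup of $G$ such that $H=G/R$ is not discrete. Suppose that the images $\bar\Gamma,\bar\Lambda$ of $\Gamma,\Lambda$ in $H$ are discrete, and that $\bar\Gamma$ acts on $H/\bar\Lambda$ with spectral gap. Then $p\one_X\equiv_\bz q\one_Y$ whenever $p\cov(\Gamma)=q\cov(\Lambda)$.
\end{proposition}

\begin{proof}
The groups $\bar\Gamma,\bar\Lambda$ are uniform lattices in $H$, and $\Gamma_R=\Gamma\cap R$, $\Lambda_R=\Lambda\cap R$ are uniform lattices in $R$. Let $a,b$ be the co-volumes of $\Gamma_R,\Lambda_R$ in $R$. Normalize the Haar measures so that $\cov(\Gamma)=a\cov(\bar\Gamma)$ and $\cov(\Lambda)=b\cov(\bar\Lambda)$. Since $G$ and $H$ are unimodular, conjugation by $G$ preserves the Haar measure of $R$. Put $D=\bz a+\bz b$.

Let $\xi$ and $\eta$ be the indicators of Borel transversals for $\Gamma_R$ and $\Lambda_R$ in $G$, chosen bounded over bounded subsets of $H$. We view functions on $H$ as functions on $G$. Let $\cB$ be the real vector space spanned by the functions $h-\delta h$, with $h\in\cF_\br(G)$ and $\delta\in\Gamma_R\times\Lambda_R$. It is invariant under $\Gamma\times\Lambda$.

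{\it Step 1: two relations.} Let $t\in\cF_\br(H)$ and $\delta\in\Gamma\times\Lambda$. The function $\delta\xi$ is again the indicator of a transversal for $\Gamma_R$. So $(*)$ gives
\begin{equation}\label{eqmove}
\delta(t\xi)-(\delta t)\xi\in\cB.
\end{equation}
If $t$ is integer-valued, $(*)$ also gives $t\xi\equiv_\bz(\delta t)\xi$. The same statements hold for $\eta$.

Let $Y_R$ be a bounded transversal for $\Lambda_R$ in $R$, and put $\varphi(g)=\int_{Y_R}\xi(gy^{-1})\,dy$. As in Lemma \ref{tile}, $\varphi$ has sum $b$ over each coset $\Gamma_Rg$, and sum $\int_R\xi(gr)\,dr=a$ over each coset $g\Lambda_R$. By $(*)$, both $t\varphi-bt\xi$ and $t\varphi-at\eta$ lie in $\cB$. Hence
\begin{equation}\label{eqswap}
t\cdot\left(\tfrac ba\xi-\eta\right)\in\cB.
\end{equation}

{\it Step 2: for $t\in\cF_D(H)$ there is $n\in\cF_\bz(G)$ with $n-t\xi/a\in\cB$.} Write $t=ka+lb$, where $k,l$ are integer-valued Borel functions on $H$ that vanish outside $C=\{t\neq0\}$. They need not be bounded. By \eqref{eqswap},
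$$\one_C\cdot\left(\tfrac ba\xi-\eta\right)=\sum_j(h_j-\delta_jh_j)$$
for finitely many $h_j\in\cF_\br(G)$ and $\delta_j\in\Gamma_R\times\Lambda_R$. Since $l$ is invariant under the $\delta_j$,
$$t\xi/a=k\xi+l\eta+\sum_j\bigl(lh_j-\delta_j(lh_j)\bigr).$$
Let $h'_j$ be the fractional part of $lh_j$. It belongs to $\cF_\br(G)$. The function
$$n=t\xi/a-\sum_j(h'_j-\delta_jh'_j)$$
is bounded and has bounded support. By the preceding identity it is integer-valued.

{\it Step 3: conclusion.} Let $\bar X,\bar Y$ be bounded Borel transversals for $\bar\Gamma,\bar\Lambda$. We may take $\one_X=\one_{\bar X}\xi$ and $\one_Y=\one_{\bar Y}\eta$. Since $H$ is not discrete, there are subsets $A\subset\bar X$ and $B\subset\bar Y$ of half the measure. By Proposition \ref{gap}(a) and \eqref{eqP}, we have $\one_{\bar X}\equiv_\bz2\cdot\one_A$ and $\one_{\bar Y}\equiv_\bz2\cdot\one_B$ in $H$. Step 1 then gives
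$$p\one_X-q\one_Y\equiv_\bz2u,\qquad\text{where }u=p\one_A\xi-q\one_B\eta.$$

The function $t=pa\one_A-qb\one_B$ on $H$ is $D$-valued and has integral zero. By Proposition \ref{gap}(a) and \eqref{eqP}, it is a finite sum $\sum_i(t_i-\delta_it_i)$, with $t_i\in\cF_D(H)$ and $\delta_i\in\Gamma\times\Lambda$. Choose $n_i$ for $t_i$ by Step 2, and put
$$u'=u-\sum_i(n_i-\delta_in_i).$$
Then $u'$ is integer-valued and $u'\equiv_\bz u$. Modulo $\cB$, we have $u=t\xi/a$ by \eqref{eqswap}, and $n_i-\delta_in_i=(t_i-\delta_it_i)\xi/a$ by \eqref{eqmove}. So $u'\in\cB$.

Thus $Pu'$ is an integer-valued $\br$-coboundary for the action of the amenable group $\Gamma_R$ on $\Omega$. By Lemma \ref{half}, $2Pu'$ is a $\bz$-coboundary. By \eqref{eqP}, $2u\equiv_\bz0$.
\end{proof}

\begin{corollary}\label{lie}
Almost connected groups are balanced.
\end{corollary}

\begin{proof}
As before, we may assume that $L=G/K$ is a connected Lie group, with $K$ compact. Let $R\subset G$ be the preimage of the amenable radical of $L$. Then $H=G/R$ is a connected semisimple Lie group with trivial center and no compact factors. If $H$ is trivial, use Proposition \ref{amen}. Otherwise, the remaining hypotheses of Proposition \ref{ext} are known facts, which we recall.

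The image of a lattice of $L$ in $H$ is discrete. Indeed, by Auslander's theorem \cite[Theorem 8.24]{Rag}, the closure of its image in the quotient of $L$ by the solvable radical has solvable Lie algebra. After we divide by the compact simple factors, we get a closed subgroup of finite co-volume with solvable Lie algebra. By the Borel density theorem this Lie algebra is an ideal, so it is zero. Finally, a lattice in a connected semisimple group without compact factors has discrete image in the adjoint group \cite[Corollary 5.17]{Rag}.

The group $H$ has no almost invariant vectors in $L^2_0(H/\bar\Lambda)$; see \cite{BC}. We now use a theorem of Shalom \cite[Theorem C]{Sha}. Let $\pi$ be a unitary representation, without almost invariant vectors, of a connected semisimple Lie group with finite center. Let $\tau$ be a probability measure whose projection to each simple factor is not carried by a closed amenable subgroup. Then $\pi(\tau)$ has spectral radius less than one. The closure of the projection of $\bar\Gamma$ to a simple factor of $H$ has finite co-volume in that factor, so it is not amenable. Taking $\tau$ with support $\bar\Gamma$, we see that $\bar\Gamma$ acts on $H/\bar\Lambda$ with spectral gap.
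\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
By Lemma \ref{sigma}, $\sigma\approx\rho$, and it is enough to show that $\sigma\sim v$ for some $v$ with $\lfloor\rho\rfloor\leq v\leq\lceil\rho\rceil$. In case (i) this is Lemma \ref{compare}(b).

Let $\rho$ be an integer. By Proposition \ref{cancel}, it is enough to show that $\sigma-\rho$ is a $\bz$-coboundary. In case (iii) this follows from Proposition \ref{gap}(a). In case (ii) the open normal subgroup is balanced, by Proposition \ref{amen}, Corollary \ref{lie} or Lemma \ref{perm}(c). So $G$ is balanced by Lemma \ref{perm}(b), and we take $p=1$ and $q=\rho$.

The tiling system is obtained as in the proof of Theorem \ref{thA}.
\end{proof}

\subsection{The automorphism group of a tree}
Let $W=\langle a_1,\dots,a_4\mid a_i^2=1\rangle$, and let $T$ be its Cayley graph, with edges $\{x,xa_i\}$ and root $o=1$. Then $T$ is the $4$-regular tree, and left multiplication embeds $W$ as a uniform lattice in $G=\Aut(T)$. Let $\Gamma$ be the kernel of the homomorphism $W\to\{\pm1\}$ that sends $a_1,a_2$ to $-1$ and $a_3,a_4$ to $1$. We show that $\Gamma$ has the properties in Theorem \ref{thC}. The obstruction is a parity argument, of the kind found by Laczkovich \cite{Lac}.

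\begin{proof}[Proof of Theorem \ref{thC}]
The space $L^2(G/\Gamma)$ is a direct sum of irreducible representations, and each of these is spherical or square integrable \cite[Chapter III]{FN}. The spherical summands correspond to eigenfunctions of the adjacency operator on the two-point space $\Gamma\backslash T$. The eigenvalues are $4$, for the constants, and $0$, which lies in the tempered range $[-2\sqrt3,2\sqrt3]$. So $L^2_0(G/\Gamma)$ is weakly contained in the regular representation. As $\Gamma$ is discrete and not amenable, it acts with spectral gap.

Suppose now that $F$ is a bounded Borel set which is both a left and a right transversal for $\Gamma$.

{\it A family of graphs.} Let $V=\bz\times\{1,\dots,6\}$, and call $\{n\}\times\{1,\dots,6\}$ the $n$-th {\it block}. Fix $\omega\in\{0,1\}^\bz$. Let $\ell$ be the involution of $V$ that exchanges $(n,2-\omega_n)$ with $(n+1,1+\omega_{n+1})$ for all $n$. Let $\ell'$ exchange $(n,4-\omega_n)$ with $(n+1,3+\omega_{n+1})$ for all $n$. With transpositions acting inside every block, define the involutions
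$$
\begin{array}{ll}
s_1=\ell\,(3\,6)(4\,5),\qquad& t_1=(1\,5)(2\,4)(3\,6),\\
s_2=\ell'\,(1\,5)(2\,6),& t_2=(1\,4)(2\,3)(5\,6),\\
s_3=(1\,4)(2\,3)(5\,6),& t_3=\ell\,\ell',\\
s_4=(2\,4),& t_4=(2\,6)(4\,5).
\end{array}
$$
For each $v\in V$, the four points $s_iv$ are distinct, and they are the four points $t_iv$ in some order. Call this set $N(v)$. Explicitly, for $v$ in position $1,\dots,6$ of its block, $N(v)$ is
\begin{gather*}
\{\ell v,1,4,5\},\quad\{\ell v,3,4,6\},\quad\{\ell'v,2,3,6\},\\
\{\ell'v,1,2,5\},\quad\{1,4,5,6\},\quad\{2,3,5,6\},
\end{gather*}
where numbers denote points of the same block. The resulting graph on $V$ is connected. Put
$$A=\bigl(2\bz\times\{1,2,3,4\}\bigr)\cup\bigl((2\bz+1)\times\{5,6\}\bigr),\qquad B=\bz\times\{1,2,6\}.$$
The maps $s_1,s_2$ exchange $A$ with its complement, and $s_3,s_4$ preserve $A$. The maps $t_i$ act in the same way on $B$. The $n$-th block contains $3+(-1)^n$ points of $A$ and $3$ points of $B$.

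{\it A bijection from $A$ to $B$.} Define surjections $\alpha_v,\beta_v:T\to V$ by
$$\alpha_v(a_{i_1}\cdots a_{i_r})=s_{i_r}\cdots s_{i_1}v,\qquad\beta_v(a_{i_1}\cdots a_{i_r})=t_{i_r}\cdots t_{i_1}v.$$
Each of these maps $\phi$ sends the neighbors of a vertex $x$ bijectively onto $N(\phi(x))$. So, if $\phi,\psi$ are two of them and $\phi(x)=\psi(o)$, there is a unique $g\in G$ with $g(o)=x$ and $\phi\circ g=\psi$. It is constructed one vertex at a time.

Fix $v\in A$. We claim that the elements $g$ such that $\alpha_v\circ g=\beta_{v'}$ for some $v'\in B$ form exactly one coset $g\Gamma$. Such elements exist, since $\alpha_v$ is onto. For $x\in W$ we have $\beta_{v'}\circ x=\beta_{\beta_{v'}(x)}$, and $\beta_{v'}(x)\in B$ if and only if $x\in\Gamma$. So these elements form a union of cosets. If $g$ and $g_1$ are two of them, put $x=g^{-1}g_1(o)$. Then $\beta_{v'}(x)=\alpha_v(g_1(o))\in B$, so $x\in\Gamma$, and uniqueness gives $g_1=gx$. This proves the claim. Symmetrically, for fixed $v'\in B$, the elements $g$ such that $\alpha_v\circ g=\beta_{v'}$ for some $v\in A$ form exactly one coset $\Gamma g$.

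Given $g$, each of $v,v'$ determines the other. Since $F$ meets each coset once, the rule
$$M_\omega(v)=v'\quad\text{if}\quad\alpha_v\circ g=\beta_{v'}\text{ for some }g\in F$$
defines a bijection $M_\omega:A\to B$. It moves points a bounded distance, because $v'=\alpha_v(g(o))$ and $F$ is bounded. It is Borel in $\omega$, because the element $g$ with a prescribed value $g(o)$ depends continuously on $\omega$. It also commutes with isomorphisms between the structures $(V,s_i,t_i,A,B)$.

{\it The contradiction.} Let $\Phi_n(\omega)\in\bz$ be the number of points that $M_\omega$ moves from blocks $\leq n$ to blocks $>n$, minus the number it moves in the opposite direction. Counting $A$ and $B$ in the $n$-th block gives
$$\Phi_n-\Phi_{n-1}=(-1)^n.$$
Thus $\Phi_2=\Phi_0$. Translation by two blocks is an isomorphism between the structures of $\omega$ and of its shift. So $\Phi_0$ is invariant under the square of the shift. By ergodicity, $\Phi_0$ is a.e. equal to a constant integer $j$, for the fair coin measure on $\{0,1\}^\bz$.

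The reflection $(n,i)\mapsto(-n,i)$ is an isomorphism between the structures of $\omega$ and $\omega^*$, where $\omega^*_n=1-\omega_{-n}$. Hence
$$\Phi_0(\omega^*)=-\Phi_{-1}(\omega)=1-\Phi_0(\omega).$$
The map $\omega\mapsto\omega^*$ preserves the measure. So $j=1-j$, which is impossible.
\end{proof}

\end{document}
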